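\documentclass[11pt, a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\cx}{\mathscr{X}}
\newcommand{\cb}{\mathrm{C}_\mathrm{b}}
\newcommand{\cc}{\mathrm{C}_\mathrm{c}}
\newcommand{\co}{\mathrm{C}_0}
\newcommand{\inv}{^{-1}}
\newcommand{\se}{\subseteq}
\newcommand{\fhi}{\varphi}
\newcommand{\ro}{\varrho}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Relative amenability and induced spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Amenability, subgroups, induced action, approximate identity}

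\begin{abstract}
Caprace and Monod proved that the class~$\cx$ of locally compact groups whose relatively amenable subgroups are all amenable is very large and has many stability properties. We give a short proof of their entire theorem. The main observation is that relatively amenable subgroups lift invariant measures, finite or not, along proper maps.

\smallskip
The same induced spaces yield a direct proof of their solution to Reiter's problem.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a locally compact group. By a \textbf{convex compact $G$-space} we mean a compact convex set in a locally convex space, with a jointly continuous affine $G$-action. A closed subgroup $H<G$ is amenable when it has a fixed point in all non-empty convex compact $H$-spaces. Caprace and Monod~\cite{CM} asked what happens if only $G$-spaces are tested.

\begin{defn*}
The subgroup $H$ is \textbf{relatively amenable} in $G$ when no non-empty convex compact $G$-space is without $H$-fixed points. We write $G\in\cx$ if all relatively amenable closed subgroups of $G$ are amenable.
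\end{defn*}

Their main theorem is the following, with the labels of~\cite[Thm.~2]{CM}. A group is \textbf{amenable at infinity} if it acts amenably on a non-empty compact space.

\begin{thm}[Caprace--Monod]\label{thm:main}
The following locally compact groups lie in~$\cx$:
\begin{enumerate}[label=(\alph*)]
\item discrete groups;\label{a}
\item groups amenable at infinity;\label{b}
\item closed subgroups of groups in~$\cx$;\label{c}
\item finite direct products of groups in~$\cx$;\label{d}
\item adelic products of groups in~$\cx$;\label{e}
\item directed unions of open subgroups that lie in~$\cx$.\label{f}
\end{enumerate}
Moreover, for $G$ locally compact and $N\lhd G$ closed, one has:
\begin{enumerate}[resume*]
\item $G\in\cx\Longleftrightarrow G/N\in\cx$, for $N$ amenable;\label{g}
\item $G\in\cx\Longleftrightarrow G/N\in\cx$, for $N$ connected;\label{h}
\item $G\in\cx\Longleftrightarrow N\in\cx$, for $N$ open;\label{i}
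\item $G/N\in\cx\Longrightarrow G\in\cx$, for $N$ discrete;\label{j}
\item $G/N\in\cx\Longrightarrow G\in\cx$, for $N$ amenable at infinity.\label{k}
\end{enumerate}
\end{thm}

The difficulty lies in~\ref{h}, \ref{j} and~\ref{k}. In~\cite{CM}, the last two are reduced to the case where $G$ is totally disconnected. That reduction, like the proof of~\ref{h}, splits a group modulo its amenable radical into a semi-simple and a totally disconnected factor, up to finite index. It also invokes Hilbert's fifth problem twice. One must then check that two auxiliary classes of groups are stable under subgroups, quotients by amenable kernels and cocompact extensions. Wesolek's later work~\cite{Wesolek} takes Theorem~\ref{thm:main} as an input, and we know of no other proof.

\medskip
Our proof needs neither the reduction, nor the splitting, nor the auxiliary classes. We begin with~\ref{k}. If $N$ acts amenably on a compact space $Z$, then $G$ acts amenably on the induced space $G\times_N Z$. This space is usually not compact, but \emph{the measures on it that project to a given Haar measure of $G/N$ form a convex compact $G$-space}. A relatively amenable subgroup therefore preserves one of them. Cutting this measure off with a Reiter function on $G/N$ gives almost invariant probability measures, and amenability follows.

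Assertion~\ref{k} contains~\ref{b} and one direction of each of~\ref{g} and~\ref{h}. A single Frattini argument gives both converses, and~\ref{j} then takes a few lines. All that we need to know about connected groups is that they have cocompact amenable subgroups.

\medskip
Induced spaces also simplify the answer to Reiter's question given in~\cite[Thm.~7]{CM}. Let $J^1(G,H)$ be the closed left ideal of those $u\in L^1(G)$ for which the measure $u(g)\,dg$ has image zero in $G/H$.

\begin{thm}[Caprace--Monod]\label{thm:Reiter}
A closed subgroup $H$ of a locally compact group $G$ is amenable if and only if $J^1(G,H)$ has a bounded right approximate identity.
\end{thm}

The original proof goes through conditional expectations, Zimmer's cocycle methods and a reduction to second countable groups. Ours takes one weak-* limit of measures on $G\times_H Z$.

\subsection*{Structure of the paper}
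Section~\ref{sec:notation} lists the classical facts that we use, and Section~\ref{sec:induced} contains three lemmas for handling induced spaces. Theorem~\ref{thm:main} is proved in Section~\ref{sec:stability} and Theorem~\ref{thm:Reiter} in Section~\ref{sec:Reiter}. We end with two observations. No result of~\cite{CM} is assumed; the steps that we share with that paper are indicated where they occur.

\section{Notation}\label{sec:notation}
Spaces are Hausdorff, actions are jointly continuous and measures are Radon. The set $\Prob(Y)$ of probability measures on a locally compact space $Y$ carries the weak-* topology, and $\|\cdot\|$ is the total variation norm. Following~\cite[2.1]{AD}, a $G$-action on $Y$ is \textbf{amenable} if for all compact sets $S\se G$, $C\se Y$ and all $\eps>0$ there is a continuous map $\Phi\colon Y\to\Prob(G)$ with
$$\|\Phi(sy)-s\Phi(y)\|\leq\eps \kern15mm (s\in S,\ y\in C).$$

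We use freely that amenability holds for compact groups and passes to closed subgroups, quotients, finite products and directed unions. We also need the following classical facts; see~\cite{Greenleaf} and~\cite[\S8]{RS} for the first two.

\begin{enumerate}[label=(F\arabic*), itemsep=1ex]
\item\label{F:Reiter} \emph{Reiter's condition.} If $A$ is amenable, $S\se A$ is compact and $\eps>0$, then some compactly supported $\ro\in\Prob(A)$ satisfies $\|s\ro-\ro\|\leq\eps$ for all $s\in S$. In particular, $A$ acts amenably on a point.

\item\label{F:Bruhat} Every closed subgroup $L<G$, with left Haar measure $dl$, has a \textbf{Bruhat function}. This is a continuous $\beta\colon G\to\RR_+$ such that $\int_L\beta(gl)\,dl=1$ for all $g\in G$ and $DL\cap\supp\beta$ is compact for all compact $D\se G$. Consequently, $L$ is amenable if $\cb(G)$ has a left $L$-invariant mean. Indeed, sending $f$ to $g\mapsto\int_L\beta(g\inv l)f(l)\,dl$ is a positive unital $L$-map $\cb(L)\to\cb(G)$.

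\item\label{F:Milman} \emph{Krein--Milman and Milman}~\cite[\S1]{Phelps}. A non-empty convex compact set has extreme points. If it is the closed convex hull of a compact subset, that subset contains them all.

\item\label{F:vD} \emph{Van Dantzig.} There is an open subgroup $O<G$ with $O/G^\circ$ compact.

\item\label{F:connected} A connected locally compact group has a cocompact amenable closed subgroup~\cite[3.3]{AD}. (By Gleason--Yamabe, it maps with amenable kernel onto a centre-free semi-simple Lie group. Take the pre-image of a minimal parabolic subgroup.)
\end{enumerate}

\medskip
Call \textbf{witness} for $G$ a non-empty convex compact $G$-space in which all point stabilisers are amenable. As noted in~\cite{CM}, \emph{$G\in\cx$ if and only if $G$ has a witness}. One implication is clear. For the other, choose for each non-amenable closed $H<G$ a non-empty convex compact $G$-space without $H$-fixed points; the product of these spaces is a witness.

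\medskip
Let $L<G$ be closed and let $Z$ be a non-empty compact $L$-space. The \textbf{induced space} $G\times_L Z$ is the quotient of $G\times Z$ by the proper $L$-action $l(g,z)=(gl\inv,lz)$. It is a locally compact $G$-space under $s[g,z]=[sg,z]$. The map
$$p\colon G\times_L Z\longrightarrow G/L,\kern10mm p[g,z]=gL$$
is equivariant and onto. It is proper, because any compact subset of $G/L$ lies in the image of a compact set $D\se G$, and its pre-image then lies in the image of $D\times Z$. We identify the fibre over $eL$ with the $L$-space $Z$.

\section{Measures on induced spaces}\label{sec:induced}
Here is the key observation. The measure $\lambda$ is allowed to be infinite.

\begin{lem}[Lifting invariant measures]\label{lem:lift}
Let $p\colon Y\to X$ be a proper surjective $G$-map of locally compact $G$-spaces and let $\lambda$ be a $G$-invariant positive measure on $X$. Every relatively amenable subgroup $H<G$ preserves a positive measure $\nu$ on $Y$ with $p_*\nu=\lambda$.
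\end{lem}

\begin{proof}
Let $K$ be the set of positive linear forms $\nu$ on $\cc(Y)$ with $\nu(\psi\circ p)=\lambda(\psi)$ for all $\psi\in\cc(X)$, endowed with pointwise convergence. It is convex and $G$-invariant. Every $f\in\cc(Y)$ is dominated by some $\psi\circ p$, so $K$ is non-empty by the Hahn--Banach theorem for positive forms. Moreover,
$$|\nu(f)|\leq\lambda\big(p(\supp f)\big)\,\|f\|_\infty \kern15mm (\nu\in K,\ f\in\cc(Y)).$$
This bound shows that $K$ is compact, by Tychonoff's theorem. It also shows that the action on $K$ is jointly continuous, since $g\mapsto gf$ is norm-continuous and the supports of $gf$ stay locally in a compact set. Hence $H$ fixes a point of $K$.
\end{proof}

A first consequence is~\cite[Lemma~11]{CM}.

\begin{cor}\label{cor:open}
If $H$ is relatively amenable in $G$ and $O<G$ is open, then $H\cap O$ is relatively amenable in $O$.
\end{cor}

\begin{proof}
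Given a non-empty convex compact $O$-space $Z$, lift the counting measure of $G/O$ to an $H$-invariant measure on $G\times_O Z$. Its restriction to the fibre $Z$ is a probability measure invariant under $H\cap O$. Its barycentre is a fixed point.
\end{proof}

The next two lemmas are standard in substance; compare~\cite[2.7(2) and~(5)]{AD}. We prove them in the form needed here.

\begin{lem}\label{lem:induce}
If a closed subgroup $L<G$ acts amenably on a compact space $Z$, then $G$ acts amenably on $G\times_L Z$. In particular, $G$ acts amenably on $G/L$ when $L$ is amenable.
\end{lem}

\begin{proof}
Fix $\eps>0$ and compact sets $S,D\se G$ with $e\in S$. Let $\beta$ be a Bruhat function for $L$. The set $E$ of those $l\in L$ for which $SDl$ meets $\supp\beta$ is compact. Choose a continuous map $\xi\colon Z\to\Prob(L)\se\Prob(G)$ with $\|l\xi(l\inv z)-\xi(z)\|\leq\eps$ for all $l\in E$, $z\in Z$. Set
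$$\Phi[g,z]=\int_L\beta(gl)\;gl\,\xi(l\inv z)\,dl.$$
This is well-defined by left invariance of $dl$, and gives a continuous map $G\times_L Z\to\Prob(G)$. When $g\in SD$, only $l\in E$ contribute, so that $\|\Phi[g,z]-g\xi(z)\|\leq\eps$. Thus, for $s\in S$, $g\in D$ and $z\in Z$, both $\Phi[sg,z]$ and $s\Phi[g,z]$ are within $\eps$ of $sg\xi(z)$. This suffices, since every compact subset of $G\times_L Z$ lies in the image of some $D\times Z$.
\end{proof}

\begin{lem}\label{lem:almost}
Let $G$ act amenably on $Y$ and let $H<G$ be closed. Suppose that for every finite $S\se H$ and $\eps>0$ there is a compactly supported $\mu\in\Prob(Y)$ with $\|s\mu-\mu\|\leq\eps$ for all $s\in S$. Then $H$ is amenable.
\end{lem}

\begin{proof}
Given $S$, $\eps$ and $\mu$, choose $\Phi$ for $S$, $\supp\mu$ and $\eps$, and set $\theta=\int\Phi\,d\mu\in\Prob(G)$. For $s\in S$, the measure $s\theta$ is within $\eps$ of $\int\Phi(sy)\,d\mu(y)=\int\Phi\,d(s\mu)$, which is within $\eps$ of $\theta$. As $S$ grows and $\eps\to0$, the measures $\theta$ accumulate in $\cb(G)^*$ at an $H$-invariant mean. Apply~\ref{F:Bruhat}.
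\end{proof}

\section{Extensions and quotients in the class $\cx$}\label{sec:stability}
Throughout this section, $N$ is a closed normal subgroup of $G$. The first case of the next proposition is~\ref{k}. The second is~\cite[Lemma~13]{CM}.

\begin{prop}\label{prop:ext}
Assume $G/N\in\cx$. Then $G\in\cx$ in each of the following cases:
\begin{enumerate}[label=(\arabic*)]
\item $N$ is amenable at infinity;\label{ext:inf}
\item $N$ is contained in an open subgroup $O\in\cx$.\label{ext:open}
\end{enumerate}
\end{prop}

\begin{proof}
Let $H<G$ be relatively amenable and let $A$ be the closure of its image in $G/N$. Every $G/N$-space is a $G$-space, so $A$ is relatively amenable in $G/N$, hence amenable. Given a finite set $S\se H$ and $\eps>0$, use~\ref{F:Reiter} to choose a compactly supported $\ro\in\Prob(A)$ with $\|s\ro-\ro\|\leq\eps$ for $s\in S$.

\smallskip
\ref{ext:inf} Let $N$ act amenably on a non-empty compact space $Z$. By Lemma~\ref{lem:induce}, $G$ acts amenably on $Y=G\times_N Z$. By Lemma~\ref{lem:lift}, a left Haar measure $\lambda$ of $G/N$ lifts to an $H$-invariant positive measure $\nu$ on $Y$. Take a probability density $\fhi_0\in\cc(G/N)$ and put $\fhi=\ro*\fhi_0$. Then $\mu=(\fhi\circ p)\,\nu$ is a compactly supported probability measure on $Y$, and
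$$\|s\mu-\mu\|=\int_Y|s\fhi-\fhi|\circ p\;d\nu=\int_{G/N}|s\fhi-\fhi|\,d\lambda\leq\eps\kern10mm(s\in S).$$
Lemma~\ref{lem:almost} shows that $H$ is amenable.

\smallskip
\ref{ext:open} By Corollary~\ref{cor:open}, $H\cap O$ is amenable, so $H$ acts amenably on $Y=H/(H\cap O)$. Now $Y$ is an $H$-orbit in the discrete $G/N$-space $G/O$, hence also an $A$-orbit. The image of $\ro$ under an orbit map $A\to Y$ is a measure $\mu$ as required by Lemma~\ref{lem:almost}, which we apply with $H$ as the ambient group.
\end{proof}

We now treat amenable and connected kernels together. The proof uses the conjugacy of maximal cocompact amenable subgroups, which is known from Furstenberg's boundary theory; see~\cite[\S5]{MonodPairs}, and a result of Ozawa recorded in~\cite[\S3.1]{Raum}. We derive it directly from~\ref{F:Milman}.

\begin{prop}\label{prop:quot}
If $N$ has a cocompact amenable closed subgroup $P_0$, then
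$$G\in\cx\ \Longleftrightarrow\ G/N\in\cx.$$
\end{prop}

\begin{proof}
By Lemma~\ref{lem:induce}, $N$ acts amenably on the compact space $N/P_0$. So if $G/N\in\cx$, then $G\in\cx$ by Proposition~\ref{prop:ext}.

Conversely, let $K$ be a witness for $G$. By Zorn's lemma, $K$ contains a minimal non-empty closed convex $N$-invariant subset $C$. Call a closed subgroup of $N$ \emph{large} if it is amenable and cocompact in $N$. A large subgroup fixes some $y\in C$. For any such $y$ the orbit $Ny$ is compact, and its closed convex hull is $C$ by minimality. By~\ref{F:Milman}, $Ny$ is exactly the set of extreme points of $C$. Since a convex set of extreme points has at most one element, we conclude that \emph{each large subgroup has a unique fixed point in $C$, and all these points lie in one $N$-orbit}.

Let $x\in C$ be fixed by $P_0$ and let $P$ be its stabiliser in $N$. It is large, since $K$ is a witness. Any large subgroup containing $P$, and any element of $N$ normalising $P$, must fix the unique $P$-fixed point $x$. Thus $P$ is a maximal large subgroup, and its normaliser $M$ in $G$ satisfies $M\cap N=P$. For $g\in G$, the group $gPg\inv$ is again maximal large. It fixes $nx$ for some $n\in N$, so it is contained in $nPn\inv$, hence equal to it. Therefore $G=NM$.

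The continuous bijective homomorphism $M/P\to G/N$ is proper. Indeed, write $N=BP$ with $B$ compact; then $M\cap DN=(M\cap DB)P$ for every compact $D\se G$. So $M/P\cong G/N$ as topological groups. Finally, the fixed point set $K^P$ is a witness for $M/P$, because the stabiliser of a point of $K^P$ is a quotient of its amenable stabiliser in $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assertion~\ref{k} is Proposition~\ref{prop:ext}\ref{ext:inf}, and~\ref{b} is the case $N=G$. Proposition~\ref{prop:quot} gives~\ref{g} and, by~\ref{F:connected}, also~\ref{h}.

\smallskip
The next six points are formal, much as in~\cite{CM}. A witness for $G$ is a witness for its closed subgroups, and a product of witnesses is a witness for the product group. This gives~\ref{c} and~\ref{d}. For~\ref{a}, apply Corollary~\ref{cor:open} with $O=H$. For~\ref{i}, one direction follows from~\ref{c}, the other from~\ref{a} and Proposition~\ref{prop:ext}\ref{ext:open} with $O=N$.

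For~\ref{f}, let $G$ be the directed union of open subgroups $O_i\in\cx$. A relatively amenable subgroup $H$ is the directed union of the groups $H\cap O_i$, which are amenable by Corollary~\ref{cor:open}. So $H$ is amenable. An adelic product of groups $G_i$ with respect to compact open subgroups $U_i$ is the directed union of the open subgroups $\prod_{i\in F}G_i\times\prod_{i\notin F}U_i$ with $F$ finite. Hence~\ref{e} follows from~\ref{b}, \ref{d} and~\ref{f}.

\smallskip
It remains to prove~\ref{j}; as in~\cite[Lemma~15]{CM}, we exploit the fact that centralisers of elements of $N$ are open. Choose $O$ as in~\ref{F:vD}. Then $O\in\cx$ by~\ref{b} and~\ref{h}. Open subgroups of $O$ contain $G^\circ$ and so have finite index. Hence $O$ acts on $N$ by conjugation with finite orbits, and $ON$ is the directed union of the open subgroups $O\langle F\rangle$, where $F\se N$ is finite and $O$-invariant. The centraliser of $F$ in $O$ lies in~$\cx$ by~\ref{c}, and it is open and normal in $O\langle F\rangle$. Thus $O\langle F\rangle\in\cx$ by~\ref{i}, so $ON\in\cx$ by~\ref{f}, and finally $G\in\cx$ by Proposition~\ref{prop:ext}\ref{ext:open}.
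\end{proof}

\section{Reiter's problem}\label{sec:Reiter}
We now use signed measures and restrict them to the base fibre. A similar localisation at the base coset is used by Monod~\cite{MonodGelfand}, after Zucker, for stabilisers in a homogeneous Furstenberg boundary.

\begin{lem}\label{lem:fibre}
Let $H<G$ be closed and let $Z$ be a non-empty convex compact $H$-space. If $H$ preserves a finite signed measure $\nu$ on $G\times_H Z$ with $p_*\nu=\delta_{eH}$, then $H$ fixes a point in $Z$.
\end{lem}

\begin{proof}
We have $\nu(Z)=1$, so the restriction of $|\nu|$ to $Z$ is a non-zero finite positive $H$-invariant measure. Normalise it and take its barycentre.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Reiter}]
Write $J=J^1(G,H)$ and view $L^1(G)$ as an ideal in the measure algebra of $G$. Then $J$ contains $\fhi*(\delta_h-\delta_e)$ for all $\fhi\in L^1(G)$ and $h\in H$. Let $(e_j)$ be an approximate identity of $L^1(G)$ consisting of probability densities that shrink to $e$.

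\smallskip
Suppose that $(u_i)$ is a bounded right approximate identity of $J$. Let $Z$ be a non-empty convex compact $H$-space and pick $y\in Z\se G\times_H Z$. The measures $\nu_i=\delta_y-u_i*\delta_y$ on $G\times_H Z$ are bounded in norm; let $\nu$ be a weak-* accumulation point. Since $u_i\in J$, we have $p_*\nu_i=\delta_{eH}$. Since $p$ is proper, it follows that $p_*\nu=\delta_{eH}$. For $x\in J$ we have
$$\|x*\nu_i\|\leq\|x-x*u_i\|\longrightarrow0,$$
and convolution by $x$ is weak-* continuous, so $x*\nu=0$. Taking $x=e_j*(\delta_h-\delta_e)$ and passing to the limit in $j$ gives $h\nu=\nu$ for all $h\in H$. By Lemma~\ref{lem:fibre}, $H$ is amenable.

\smallskip
The converse is a classical averaging argument; compare~\cite{Reiter, Derighetti}. First, the elements $\fhi*(\delta_h-\delta_e)$ span a dense subspace of $J$. Indeed, if $f\in L^1(G)^*$ vanishes on them, then the bounded continuous function $g\mapsto\langle f,e_j*\delta_g\rangle$ descends to $G/H$. Integrating it against $x\in J$ gives $\langle f,e_j*x\rangle=0$, whence $\langle f,x\rangle=0$.

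Now let $H$ be amenable. By~\ref{F:Reiter} there is a net $\ro_i\in\Prob(H)$ with $\|h\ro_i-\ro_i\|\to0$ for all $h\in H$. By the density just proved, $\|x*\ro_i\|\to0$ for all $x\in J$. The elements $u_{ij}=e_j*(\delta_e-\ro_i)$ lie in $J$, have norm at most~$2$, and satisfy
$$\|x*u_{ij}-x\|\leq2\|x*e_j-x\|+\|x*\ro_i\|\longrightarrow0\kern10mm(x\in J).\qedhere$$
\end{proof}

\section{Further observations}
\subsection{Conditional expectations}
Lemma~\ref{lem:fibre} also gives the hardest implication of~\cite[Thm.~6]{CM}, which for conditional expectations goes back to~\cite{AD03}: \emph{$H$ is amenable if there is a bounded linear $G$-map $\alpha\colon L^\infty(G)\to L^\infty(G/H)$ restricting to the identity on $L^\infty(G/H)$.}

Take $y\in Z$ as above. For $f\in\co(G\times_H Z)$, set $f_y(g)=f(gy)$. The left translates of $f_y$ vary continuously in norm. The same then holds for $\alpha(f_y)$, which therefore has a unique continuous representative. Define $\nu(f)=\alpha(f_y)(eH)$. This measure is $H$-invariant because $\alpha$ is equivariant, and $p_*\nu=\delta_{eH}$ because $\alpha$ is the identity on $\co(G/H)$.

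\subsection{Scope of the method}
Proposition~\ref{prop:quot} is more general than~\ref{g} and~\ref{h}. For instance, it applies whenever $N$ is part of a Gelfand pair, by~\cite{MonodGelfand}. On the other hand, Proposition~\ref{prop:ext}\ref{ext:inf} uses an amenable action of $N$, and a witness for $N$ need not be one. Our argument thus does not decide whether $\cx$ is closed under all extensions, nor whether it contains all locally compact groups.

\end{document}
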